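\documentclass[12pt,tightenlines,amsmath,amssymb,nofootinbib,prd]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\Tr{{\rm Tr}\,}
\def\tr{{\rm tr}\,}
\def\GDG{\frac{g_s^2 G\tilde G}{32\pi^2}}
\begin{document}

\title{Dashen's Transition in Dense 2 Color QCD:\\ Any Number of Flavors and a Self-Bound Diquark Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study 2-color QCD at zero temperature as a function of $\theta$ and the baryon chemical potential. We find the global minimum of the leading order chiral Lagrangian for any number of flavors $N_f$ and arbitrary quark masses. At this order all transitions away from $\theta=\pi$ are continuous, and an explicit inequality decides whether Dashen's phenomenon survives at a given chemical potential. For $N_f=2$ and $3$ the Dashen line ends on a classical flat direction, so that loops determine the order of the superfluid transition. For $N_f=2$ we compute the full one-loop free energy there. For light quarks the Dashen line ends at a triple point, from which two first order lines run to tricritical points, and the superfluid first appears as a self-bound liquid. The diagram conjectured by Metlitski and Zhitnitsky, in which the Dashen line splits into two second order lines, is not realized. The two flavor result also holds for 3 colors at finite isospin density.
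\end{abstract}
\maketitle

\section{Motivation}

In this paper we ask what happens to Dashen's phenomenon \cite{Dashen,Witten}, the spontaneous breaking of $CP$ at $\theta=\pi$, when a chemical potential $\mu$ drives QCD into a superfluid phase. For two colors the question lies within reach of chiral perturbation theory \cite{KSTVZ,SSS}.

Metlitski and Zhitnitsky \cite{MZ} solved the leading order problem for $N_f=2$ and found a second order transition at $\mu=m_\pi(\theta)$ (see \cite{MZ2} for three colors). Their calculation has two restrictions. It relies on the special algebra of two flavors. It also excludes the region $m_u\approx m_d$, $\theta\approx\pi$, where the leading mass term vanishes and Dashen's transition occurs \cite{Smilga}. For that region they conjectured that the first order line at $\theta=\pi$ ends at $\mu=m_\pi(\pi)$ by splitting into two second order lines. Bersini et al.\ \cite{BDST} later added the singlet field and treated $N_f$ degenerate flavors at tree level, using an ansatz for the ground state. The analogous three color problem is studied in \cite{BDGS}.

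We remove both restrictions. Our first result is the leading order ground state for all $N_f$, quark masses, $\theta$ and $\mu$, obtained without an ansatz. The flavors pair up in order of mass, and the free energy is given by eq.~(\ref{F}). Dashen's phenomenon is governed by the single function (\ref{D}). For odd $N_f$ the answer differs from that of \cite{BDST}: there are no first order transitions at $\theta=\pi/2,\,3\pi/2$.

Our second result is the order of the superfluid transition at the end of the Dashen line. For $N_f=2$ the one-loop free energy (\ref{Om}) contains only one combination of the new low energy constants. For equal quark masses the conjectured diagram fails for every value of this combination. For light quarks the transition is first order, at $\mu<m_\pi$, in an interval around $\theta=\pi$ whose width (\ref{tri}) we compute as a function of $m_d-m_u$. For $N_f=3$ we show, to logarithmic accuracy, that the transition at $\theta=\pi$ is first order as well.

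Several ingredients of the two flavor calculation have appeared in other contexts. The tree level potential is that of Wilson fermions at finite isospin density, whose mean field phases were found in \cite{JKSVZ}. For the same Lagrangian at $\mu=0$, Aoki, B\"ar and Biedermann \cite{ABB} noticed that the $I=2$ scattering length can vanish at tree level, and computed it to one loop. A first order transition at $\theta=\pi$ has been seen in the mean field NJL model \cite{BB}. The one-loop analysis at $\theta=0$, where the transition remains second order, is in \cite{STV}. The mechanism by which loops select a ground state is that of Coleman and Weinberg \cite{CW}. To our knowledge the one-loop free energy at the Dashen point, and the phase diagram that follows from it, are new.

The paper is arranged as follows. Section II fixes the notation, and section III gives the leading order phase diagram for any $N_f$. Sections IV and V contain the loop calculations for two and three flavors. In section VI we test them against known one-loop results. Three appendices contain the global minimization, a uniqueness proof and the loop integrals.

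\section{The Effective Theory at Finite $\mu$ and $\theta$}

We assume the breaking pattern $SU(2N_f)\to Sp(2N_f)$ and use the Euclidean conventions of \cite{KSTVZ,MZ}. The diquark has baryon number one, and $\mu\equiv\mu_B>0$. The goldstone field is
\beq
\Sigma=U\Sigma_cU^T=\begin{pmatrix}A&-C\\ C^T&A'\end{pmatrix},\qquad
\Sigma_c=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad U\in SU(2N_f),
\eeq
and the leading order Lagrangian is
\beq\label{L0}
{\cal L}=\frac{F^2}{2}\Tr\nabla_\nu\Sigma\nabla_\nu\Sigma^\dagger-g\,{\rm Re}\,\Tr{\cal M}\Sigma,\qquad
{\cal M}=e^{-i\theta/N_f}\begin{pmatrix}0&m\\-m&0\end{pmatrix}.
\eeq
Here $m={\rm diag}(m_i)$, $g=|\langle\bar\psi\psi\rangle_0|/2N_f$, and $\nabla_0\Sigma=\partial_0\Sigma-\mu(B\Sigma+\Sigma B)$ with $B=\frac12{\rm diag}(1,-1)$. We write
\beq
f=2F,\qquad w_i=\frac{g\,m_i}{F^2},\qquad 0<w_1\le\dots\le w_{N_f},
\eeq
so that $w=m_\pi^2$ for equal masses at $\theta=0$. Spatial gradients only raise the energy. For a uniform field the potential is
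\beq\label{V0}
\Omega_0=-\frac{f^2}{2}\left[\frac{\mu^2}{2}\tr(1-\hat C\hat C^\dagger)+{\rm Re}\,\tr(w\hat C)\right],
\qquad \hat C=e^{-i\theta/N_f}C .
\eeq

The free energy ${\cal F}$ is even and $2\pi$ periodic in $\theta$, so we take $0\le\theta\le\pi$. By Dashen's phenomenon we mean a nonzero value of $\langle i\GDG\rangle=\partial{\cal F}/\partial\theta$ as $\theta\to\pi$. This definition is unambiguous in the superfluid, where parity can be combined with a baryon number rotation.

\section{Phase Diagram for Any Number of Flavors}

\subsection{Vacuum Alignment}

In appendix A we show that, up to a symmetry, every minimum of (\ref{V0}) has
\beq\label{diag}
\hat C={\rm diag}(d_ie^{-i\phi_i}),\qquad \sum_i\phi_i=\theta \ ({\rm mod}\ 2\pi),\qquad
0\le d_1=d_2\le d_3=d_4\le\dots\le1,
\eeq
with $d_{N_f}=1$ if $N_f$ is odd. Thus the flavors form $k=\lceil N_f/2\rceil$ blocks: the pairs $(1,2),(3,4),\dots$ and, for odd $N_f$, the heaviest flavor alone. That one flavor must stay unpaired is familiar, see e.g.\ \cite{Kanazawa}.

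Let $\theta_j$ be the sum of the phases in block $j$, and $c=\cos\theta_j$. For a pair with masses $w,w'$, optimizing the relative phase gives the energy $-\mu^2(1-d^2)-2Sd$ in units of $f^2/2$, where
\beq
S^2=\tfrac14\left(w^2+w'^2+2ww'c\right).
\eeq
The minimum is at $d=\min(1,S/\mu^2)$. The block energies are therefore
\beq\label{E}
E_{\rm pair}(c)=\begin{cases}-2S,&S\ge\mu^2,\\ -\mu^2-S^2/\mu^2,&S\le\mu^2,\end{cases}
\qquad E_{\rm single}(c)=-w_{N_f}\,c,
\eeq
and the free energy is
\beq\label{F}
{\cal F}(\theta,\mu)=\frac{f^2}{2}\,\min_{\theta_1+\dots+\theta_k=\theta}\ \sum_{j=1}^kE_j(\cos\theta_j).
\eeq
For $k=1$ this is the result of \cite{MZ}.

\subsection{Densities and Order of the Transitions}

Each $E_j$ is convex and strictly decreasing in $c$, because the slopes $\gamma_j=-E_j'$,
\beq
\gamma_{\rm pair}(c)=\frac{ww'}{2\max(S,\mu^2)},\qquad \gamma_{\rm single}=w_{N_f},
\eeq
are positive and non-increasing. At a minimum $\gamma_j\sin\theta_j$ is the same for all blocks, and
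\beq\label{dens}
\Big\langle i\GDG\Big\rangle=\frac{f^2}{2}\gamma_j\sin\theta_j,\qquad
n_B=f^2\mu\sum_{\rm pairs}(1-d^2).
\eeq

Appendix B uses this convexity to prove that the minimizing values of $\cos\theta_j$ are unique. There are two exceptions, both at $\theta=\pi$:
\begin{enumerate}
\item[(a)] $N_f=3$ at the single point $\mu^2=w_1w_2/2w_3$;
\item[(b)] $N_f=4$ with equal masses, where the degenerate minima all have the same $n_B$.
\end{enumerate}
A unique minimum depends continuously on the parameters. Hence, at leading order, \emph{there is no first order transition at any $\theta\ne\pi$}. Each pair condenses continuously when its $S$ drops below $\mu^2$. At $\theta=\pi$ the density is also continuous, except in case (a).

\subsection{$\theta=\pi$}

The natural $CP$ even candidate for the ground state is $(\theta_1,\theta_2,\dots)=(\pi,0,\dots,0)$. Its stability is controlled by $D=\gamma_1(-1)\sum_{j\ge2}1/\gamma_j(1)$, that is,
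\beq\label{D}
D(\mu)=\frac{w_1w_2}{\max(2\mu^2,\,w_2-w_1)}
\left[\sum_{j=2}^{\lfloor N_f/2\rfloor}\frac{\max(2\mu^2,\,w_{2j-1}+w_{2j})}{w_{2j-1}w_{2j}}
+\frac{\delta_{\rm odd}}{w_{N_f}}\right],
\eeq
where $\delta_{\rm odd}$ is 1 for odd $N_f$ and 0 otherwise. We claim that \emph{Dashen's phenomenon occurs if $D>1$ and does not occur if $D<1$}. At $\mu=0$ this is Witten's condition $1/m_1<\sum_{i\ge2}1/m_i$ \cite{Witten}.

To see this, put $\theta_1=\pi-\alpha$ with $\alpha=\sum_{j\ge2}\theta_j$. A convex function lies above its tangent, so the energy relative to the candidate obeys
\beq
\Delta E\ \ge\ 2\sum_{j\ge2}\gamma_j(1)\sin^2\frac{\theta_j}{2}-2\gamma_1(-1)\sin^2\frac\alpha2
\ \ge\ 2(1-D)\sum_{j\ge2}\gamma_j(1)\sin^2\frac{\theta_j}{2}.
\eeq
The second step uses $|\sin(\alpha/2)|\le\sum_{j\ge2}|\sin(\theta_j/2)|$ and the Cauchy--Schwarz inequality. For $D<1$ the candidate is thus the only minimum.

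For small $\theta_j\propto1/\gamma_j(1)$ both steps are equalities to second order, so for $D>1$ the candidate is unstable. By appendix B, any other minimum with $\sin\theta_j=0$ has one angle $\theta_l=\pi$, $l\ge2$, and the rest zero. If block $l$ has the masses of block 1, it is equivalent to the candidate. Otherwise $\gamma_l(-1)\ge\gamma_l(1)>\gamma_1(1)$, and the energy decreases when some phase is moved from block $l$ to block 1. Every minimum therefore has $\sin\theta_j\ne0$, and the claim follows from (\ref{dens}).

The function $D$ is constant for $2\mu^2\le w_2-w_1$ and non-increasing afterwards. The Dashen line, when present, is consequently a single segment starting at $\mu=0$. For $N_f\ge4$ the $CP$ odd vacuum is continuously joined to the superfluid, so the line enters the superfluid phase. With four flavors of masses not all equal, for example, it ends at $\mu^2=\frac12w_1w_2(1/w_3+1/w_4)$. For equal masses $w$ we find
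\beq
D=\frac{w}{2\mu^2}\quad(N_f=3),\qquad D=\max\Big(1,\frac{w}{\mu^2}\Big)\quad(N_f=4),\qquad D>1\quad(N_f\ge5).
\eeq

For even $N_f\ge6$ this agrees with \cite{BDST}. For odd $N_f$, that work finds in the superfluid no cusp at $\theta=\pi$, and first order transitions at $\pi/2$ and $3\pi/2$, already in the heavy singlet limit that corresponds to (\ref{L0}). Its ansatz, however, pairs all flavors, which is impossible for odd $N_f$. In the true ground state these transitions are absent, and the cusp at $\theta=\pi$ persists for odd $N_f\ge5$.

Two cases need more than (\ref{L0}). One is the flat direction (a). The other is $N_f=2$, where Dashen's phenomenon is itself a higher order effect. We begin with the latter.

\section{Two Flavors near $\theta=\pi$}

\subsection{Higher Order Mass Terms}

For $N_f=2$ the goldstone manifold is the sphere $S^5$ \cite{MZ,Brauner}. We use a unit vector $n=(n_0,\dots,n_5)$ with $C=n_0-i\sum_{a=1}^3n_a\sigma_a$. Baryon number rotates $(n_4,n_5)$ and isospin rotates $(n_1,n_2)$. The masses enter through two vectors $s$ and $p$, defined by $\frac12\tr(w\hat C)=s\cdot n+i\,p\cdot n$:
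\beq\label{sp}
s\cdot n=\bar w\cos\tfrac\theta2\,n_0+\delta\sin\tfrac\theta2\,n_3,\qquad
p\cdot n=-\bar w\sin\tfrac\theta2\,n_0+\delta\cos\tfrac\theta2\,n_3,
\eeq
with $\bar w=(w_1+w_2)/2$ and $\delta=(w_2-w_1)/2$. At $\theta=\pi$, $\delta=0$ the vector $s$ vanishes and $p$ does not. Near this point the appropriate counting is $\partial\sim\mu\sim p\sim Q$ and $s\sim Q^2$.

Under $CP$ the vectors $n$ and $s$ undergo a common reflection, while $p$ acquires an additional sign. Terms built from scalar products are therefore even in $p$. Terms with an $\epsilon$ tensor, including the Wess--Zumino term, vanish on uniform fields through order $Q^4$. The complete order $Q^2$ Lagrangian is then
\beq\label{L2}
{\cal L}=\frac{f^2}{2}(\nabla_\nu n)^2-f^2\,s\cdot n-l_7\,(p\cdot n)^2,
\eeq
where $l_7$ is the analog of the constant in \cite{GL84}, and the next terms are of order $Q^4$. Dashen's phenomenon requires $l_7>0$ \cite{Smilga}. This is the sign given by $\eta$ or $\eta'$ exchange and implicit in the conjecture of \cite{MZ}, and we assume it. Define
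\beq
M^2=\frac{2l_7\bar w^2}{f^2},\qquad h=\bar w\cos\frac\theta2,\qquad r=\frac{\delta}{M^2},\qquad
\kappa=\frac{M^4}{16\pi^2}.
\eeq
Note that $M$ is linear in the quark mass. Each loop costs a factor $M^2/(4\pi f)^2$, up to logarithms.

\subsection{Vacuum Alignment and Spectrum}

We allow an isospin chemical potential with $|\mu_I|\le\mu$; the opposite case follows by exchanging the two planes. The minimum can then be taken at $n_1=n_2=0$. With $x=n_0$ and $y=n_4^2+n_5^2=1-x^2-n_3^2$,
\beq\label{tree}
\frac{\Omega_0}{f^2}=-\frac{\mu^2}{2}+\frac{\mu^2-M^2}{2}x^2-hx+\frac{\mu^2}{2}n_3^2-M^2r\,n_3,
\qquad x^2+n_3^2\le1.
\eeq
The order parameters are
\beq\label{op}
n_B=f^2\mu\,y,\qquad \Big\langle i\GDG\Big\rangle=\tfrac12f^2\bar w\,x .
\eeq

For $\mu<M$ the potential is concave in $x$, and the minimum lies on the boundary $y=0$. This is the normal phase. At $h=0$, $r<1$ it has two vacua, $x=\pm x_0$ with
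\beq
x_0=\sqrt{1-r^2}.
\eeq
For $\mu>M$ the potential is strictly convex. Its minimum is $x=h/(\mu^2-M^2)$, $n_3=M^2r/\mu^2$ once this point enters the disk, and the transition is second order if $h\ne0$ or $r>1$. At the end of the Dashen line, $\mu=M$, $h=0$, $r<1$, there is instead a valley of degenerate minima,
\beq\label{valley}
n_3=r,\qquad x^2+y=x_0^2 .
\eeq
This is the degeneracy of a classical spin flop, compare \cite{LF,JKSVZ}. No symmetry protects it, so the tree approximation cannot decide between a jump in $y$ and a narrow intermediate phase. From now on we keep $r<1$ fixed.

To find the fluctuations in the valley, add to ${\cal L}$ the vanishing term $\frac12f^2M^2(n^2-1)$. Every point of (\ref{valley}) is then stationary even without the constraint $n^2=1$. The unconstrained kernel ${\cal K}$ at Euclidean momentum $P$ does not depend on $y$. It equals $P^2$ for $n_0$ and $P^2+M^2$ for $n_3$, and has eigenvalues $P^2\pm2iMP_0$ in the $(n_4,n_5)$ plane. Restricting it to the tangent space multiplies $\det{\cal K}$ by
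\beq\label{nKn}
n^T{\cal K}^{-1}n=\frac{x^2}{P^2}+\frac{r^2}{P^2+M^2}+\frac{y\,P^2}{P^4+4M^2P_0^2}.
\eeq
This is positive and, by (\ref{valley}), linear in $y$. The ratio of the determinant at $y$ to that at $y=0$ is therefore $1-y\,{\cal G}$, where
\beq\label{G}
{\cal G}={\cal G}_0\,\frac{P^2+M^2}{P^2+M^2x_0^2},\qquad
{\cal G}_0=\frac{4M^2P_0^2}{P^4+4M^2P_0^2}.
\eeq
The modes $n_{1,2}$, and with them $\mu_I$, have dropped out. For $r=0$ the only branches that depend on $y$ are $\omega=\sqrt{{\bf P}^2+M^2x^2}\pm Mx$.

\subsection{One-Loop Free Energy}

Let $h$ and $\mu^2-M^2$ be of the size of the loop corrections, $\kappa/f^2$. To order $Q^4$ the free energy is the minimum along the valley of three terms: the potential (\ref{tree}), the one-loop energy, and the $Q^4$ Lagrangian at tree level. Displacements out of the valley contribute at order $Q^6$. Since the valley solves the classical equations, the one-loop energy does not depend on how the fields are parametrized.

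In the $Q^4$ Lagrangian each factor of $y$ requires two derivatives, and each factor of $x^2$ requires two powers of $p$. Moreover $s\cdot n$ is constant along the valley and $s\cdot p=0$. These terms thus add up to a quadratic polynomial in $y$. Its $y^2$ coefficient contains no $s$, so it equals $M^4$ times a number independent of the quark masses, and in particular of $r$.

This number absorbs the logarithmic divergence of $-\frac14y^2\int_P{\cal G}_0^2$, where $\int_P=\int d^4P/(2\pi)^4$. At large momentum $\frac12\int_P{\cal G}_0^2\to\kappa\int dP^2/P^2$. The sum of the two terms is hence $-\frac12\kappa Ly^2$, with
\beq
L=\ln\frac{\Lambda^2}{M^2}
\eeq
and $\Lambda$ a mass independent hadronic scale. For light quarks $L$ is large and positive whatever the value of $\Lambda$.

The term linear in $y$ is fixed by the physical diquark mass $m_\pi$ at the given $\theta$ and $r$. Indeed, the normal state does not depend on $\mu$, and its diquark has energy $m_\pi-\mu$, so this term changes sign at $\mu=m_\pi$, as in \cite{STV}. Relative to the normal phase, and with $x=\sqrt{x_0^2-y}$, we obtain
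\beq\label{Om}
\Omega(y)=\frac{f^2}{2}(m_\pi^2-\mu^2)\,y+\frac{f^2h}{2x_0}(x_0-x)^2+W(y),\qquad 0\le y\le x_0^2,
\eeq
\beq\label{W}
W(y)=-\frac{\kappa L}{2}y^2+\frac12\int_P\Big[\ln(1-y\,{\cal G})+y\,{\cal G}+\tfrac12y^2{\cal G}_0^2\Big].
\eeq
The integral converges in the ultraviolet and in the infrared. For equal masses (appendix C),
\beq\label{W0}
W(y)=\frac\kappa2\Big[(1-y)^2\ln(1-y)+y-\big(L+\tfrac32\big)y^2\Big],\qquad r=0.
\eeq

The phase diagram depends on the curvature of $W$. With $H={\cal G}/(1-y\,{\cal G})\ge{\cal G}_0$,
\beq\label{K}
K(y)\equiv-W''(y)=\kappa L+\frac12\int_P\big(H^2-{\cal G}_0^2\big)\ \ge\ \kappa L .
\eeq
For $L>0$ the function $W$ is thus concave on the whole valley, for every $r<1$.

\subsection{$\theta$ Dependence}

Take $L>1$, which holds for sufficiently light quarks, and begin with $\theta=\pi$. A concave function is minimized at an end of the interval. The system therefore jumps from $y=0$ to $y=x_0^2$, at a chemical potential $\mu_c$ given by
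\beq
m_\pi^2-\mu_c^2=-\frac{2W(x_0^2)}{f^2x_0^2}\ \ge\ \frac{\kappa L}{f^2}(1-r^2)>0 .
\eeq
By (\ref{op}) the density jumps from zero to $f^2M(1-r^2)$, and $\langle i\GDG\rangle$ drops from $\pm\frac12f^2\bar w\,x_0$ to zero. The two Dashen vacua coexist here with a superfluid of zero pressure, which is a self-bound liquid. For equal masses its binding energy per baryon is
\beq\label{bind}
m_\pi-\mu_c=\frac{M^3}{32\pi^2f^2}\Big(L+\frac12\Big).
\eeq

Now let $h>0$. From (\ref{Om}),
\beq\label{curv}
\Omega''(y)=\frac{1}{x^3}\Big[\frac{f^2h}{4}-x^3K(y)\Big].
\eeq
Appendix C gives the bound $0\le x^2K'(y)\le\frac32\kappa$. Together with (\ref{K}) it implies
\beq
\frac{d}{dy}\big(x^3K\big)=-x\Big[\frac32K-x^2K'\Big]\le-\frac32\,x\,\kappa\,(L-1)<0 .
\eeq
The same bound shows that $K$ grows at most logarithmically as $x\to0$. Hence $x^3K$ falls monotonically from $x_0^3K(0)$ to zero, and there are exactly two cases, separated by $h_t=4x_0^3K(0)/f^2$.

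If $h\ge h_t$, then $\Omega$ is convex, and the condensate turns on continuously at $\mu=m_\pi$. For $h\gg h_t$ the loop term is negligible and we return to (\ref{tree}), and eventually to the result of \cite{MZ}. If $0<h<h_t$, then $\Omega$ is first concave and then convex. As $\mu$ increases the minimum jumps once, from $y=0$ to a finite $y$ at some $\mu_c<m_\pi$, and is continuous afterwards.

The transition is therefore first order precisely for $|\theta-\pi|<\Delta\theta=2h_t/\bar w$. Evaluating $K(0)$ as in appendix C,
\beq\label{tri}
\Delta\theta=\frac{M^4}{2\pi^2f^2\bar w}\,(1-r^2)^{3/2}\,\big[L+J(r)\big],
\eeq
\beq\label{J}
J(r)=\int_0^1dq\,(1-q)^3\left[\frac{2r^2}{N(q)}+\frac{r^4q}{N(q)^2}\right],\qquad N(q)=(1-q)^2+(1-r^2)q .
\eeq
This completes the phase diagram. \emph{The Dashen line ends at a triple point. Two first order lines leave it and become second order at the tricritical points $\theta=\pi\pm\Delta\theta$.} The width scales as $m_q^3\ln(1/m_q)$. The tricritical points are of the type known in Bose systems whose scattering length passes through zero \cite{Zwerger}.

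For equal masses the first order lines are elementary. The coexistence conditions $\Omega=\Omega'=0$ are equivalent to $\Omega=(\Omega/y)'=0$, and give
\beq
\frac{f^2h}{\kappa}=x(1+x)^2\left[L+\frac12+\frac1y+\frac{1-y^2}{y^2}\ln(1-y)\right],\qquad
\mu_c^2=m_\pi^2+h\,\frac{1-x}{1+x}+\frac{2W(y)}{f^2y}.
\eeq
Here $y=1-x^2$ runs from 1 at the triple point to 0 at the tricritical point.

The topological susceptibility $\chi=-\partial^2{\cal F}/\partial\theta^2$ of the liquid follows by expanding (\ref{Om}) about $x=0$. For $r=0$, $\theta=\pi$ we use $W'(1)=-\kappa(L+1)$ to get
\beq\label{chi}
\chi=\frac{f^2\bar w^2}{4\left[\mu^2-\mu_c^2+\kappa(L+\frac32)/f^2\right]},\qquad \mu\ge\mu_c .
\eeq
For $\mu\gg M$ this becomes $f^2\bar w^2/4\mu^2$, as in \cite{MZ}. At the transition the tree level divergence is cut off by the loop term.

Finally, one may ask whether an unusually small $\Lambda$ could restore the conjectured diagram. For $r=0$, $h=0$, eq.~(\ref{W0}) gives
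\beq
\Omega={\rm const}+\Big[\nu+\frac\kappa2\,x^2\big(\ln x^2-L-\tfrac32\big)\Big]x^2,
\eeq
where $\nu$ is independent of $x$ and increases with $\mu$. The state $x=0$ takes over when the minimum of the bracket reaches zero. That minimum is at $x^2=\min(1,e^{L+1/2})$, which is never zero. For $L\ge-\frac12$ the system jumps directly from the vacuum to $x=0$. For $L<-\frac12$ it first enters a superfluid with $x\ne0$ continuously, and jumps to $x=0$ later. In both cases the jump survives a small $h$. \emph{For every $L$ the Dashen line ends on first order lines.}

\section{Three Flavors at $\theta=\pi$}

We return to case (a) of section III, and take all three masses small with fixed ratios. In this section
\beq
M^2=\frac{w_1w_2}{2w_3},\qquad r=\frac{w_2-w_1}{2M^2},\qquad \kappa=\frac{M^4}{16\pi^2}.
\eeq
Eq.~(\ref{D}) becomes $D=\min(M^2/\mu^2,1/r)$, so for $r<1$ the Dashen line ends at $\mu=M$. There the energy $E_1(c)+E_2(-c)$ is constant for $S\le M^2$. We again have a valley, parametrized by $y=1-S^2/M^4$ with $0\le y\le1-r^2$. By appendix A it contains all the minima, up to symmetries.

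Write $\Sigma=e^{i\varphi/2}\bar\Sigma e^{i\varphi^T/2}$ with $\bar\Sigma$ in the valley. The 14 fluctuations have the standard kernel $-{\cal D}^2+\sigma$ \cite{GL85}, where $\sigma$ is the quadratic form
\beq\label{sig}
\Tr(X\varphi^2)+\tfrac14\Tr\big([u,\varphi][u,\varphi]^\dagger\big)
\eeq
relative to $\Tr\varphi^2$. Here $u=(\nabla_0\bar\Sigma)\bar\Sigma^\dagger$, and $X$ is the hermitian part of $g\bar\Sigma{\cal M}/F^2$. The connection in ${\cal D}$ is constant and has only a time component, so its curvature vanishes. The order $Q^4$ energy is then \cite{GL85}
\beq
\Omega_1=-\frac{\tr\sigma^2}{64\pi^2}\ln\frac{\Lambda^2}{M^2}+O(M^4),
\eeq
with $\Lambda$ any fixed hadronic scale.

On the block of the two light flavors we can use (\ref{sp}) with $\theta\to\theta_1$. The $(n_0,n_3)$ components of $n$ equal $s/M^2$, and $u^2=M^2y$. The matrix $X$ equals $a=s\cdot n$ plus a traceless part. The latter is the projection of $p$ on the tangent space of $S^5$, and has eigenvalues $\pm\rho$, with $\rho^2=p^2-(p\cdot n)^2$. On the third flavor $u=0$ and $X=b\equiv-w_3\cos\theta_1$. Inserting these in (\ref{sig}) gives Table \ref{tab}.

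\begin{table}[h]
\caption{Entries of $\sigma$ in the three flavor valley}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Mode & Number & Entry of $\sigma$\\ \hline
light block, orthogonal to $u$ & 4 & $a+M^2y$\\
light block, along $u$ & 1 & $a$\\
$\eta$ & 1 & $(a+2b)/3$\\
mixing of $\eta$ with one light mode & off-diagonal & $\rho/\sqrt3$\\
between the two blocks & $4+4$ & $(a+b\pm\rho)/2+M^2y/4$\\ \hline
\end{tabular}
\end{table}

It remains to find the dependence on $y$. First, $a=S^2/M^2=M^2(1-y)$. Next, $S^2=\frac14(w_1^2+w_2^2)-M^2b$, so $b=M^2y+{\rm const}$. Finally, $p^2+S^2$ is constant and $p\cdot n=p\cdot s/M^2=-w_3\sin\theta_1$, so $\rho^2-b^2$ is linear in $y$. Thus $\tr\sigma^2$ is quadratic in $y$, with leading coefficient
\beq\label{77}
M^4\Big[1+\frac19+\frac23+8\Big(\frac1{16}+\frac14\Big)\Big]=\frac{77}{18}M^4 .
\eeq
Absorbing the linear term in $m_\pi$ as before,
\beq
\Omega(y)=\frac{f^2}{2}(m_\pi^2-\mu^2)\,y-\frac{77}{72}\,\kappa\,y^2\ln\frac{\Lambda^2}{M^2}+O(\kappa).
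\eeq
When the logarithm is large, the far end of the valley falls below the vacuum while the vacuum is still locally stable. The transition is first order. To logarithmic accuracy the density jumps by $f^2M(1-r^2)$, and
\beq
m_\pi^2-\mu_c^2=\frac{77}{36}\,\frac{\kappa}{f^2}\,(1-r^2)\ln\frac{\Lambda^2}{M^2}.
\eeq

\section{Consistency Checks}

For three colors and two flavors the goldstone manifold is $S^3$, and $\mu_I$ plays the role of $\mu$. This amounts to deleting the modes $n_{1,2}$, which dropped out of (\ref{G}). All of section IV therefore holds in that theory too, with its own $f$, $l_7$ and $\Lambda$, and can be compared with the literature on pions.

At $h=r=0$ the $y^2$ term of (\ref{Om}) is a two-body energy density $-\kappa L\,n_I^2/(2f^4M^2)$. For a dilute Bose gas this must equal $-2\pi a_0^{I=2}n_I^2/M^2$, where $a_0^{I=2}$ is the dimensionless scattering length, positive for attraction. We thus predict
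\beq\label{a2}
a_0^{I=2}=\frac{M^4L}{64\pi^3f^4}.
\eeq
The Lagrangian of \cite{ABB} reduces to (\ref{L2}) at this point when, in their notation, $M_0^2=-2c_2a^2=M^2$. In their eq.~(26), obtained from Feynman diagrams, the tree terms then cancel, as do the two logarithms with coefficient 11. The remaining logarithm is
\beq
\frac{M^2}{16\pi f^2}\,\frac{M^2}{12\pi^2f^2}\,(\bar l_1+2\bar l_2),\qquad \bar l_i=\ln\frac{\Lambda_i^2}{M^2},
\eeq
in agreement with (\ref{a2}).

Table \ref{tab} can be tested in a similar way. For the manifold $SU(3)$ it holds with four modes between the blocks instead of eight, which replaces $77/18$ by $109/36$. On the other hand, evaluating the one-loop counterterms of \cite{GL85} on the same background gives
\beq
2\left[4\Gamma_1+4\Gamma_2+2\Gamma_3-4\Gamma_4-4\Gamma_5+4\Gamma_6+20\Gamma_8\right].
\eeq
With $\Gamma_{1,\dots,8}=\frac3{32},\frac3{16},0,\frac18,\frac38,\frac{11}{144},0,\frac5{48}$, this is also $109/36$.

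\section{Conclusion}

We end with three remarks.

{\bf 1.} The fate of the Dashen line depends on the number of flavors. For $N_f=2,3$ and light quarks it ends at a first order transition to a self-bound liquid. For $N_f\ge4$ the leading order onset is continuous, and the line extends into the superfluid as long as $D(\mu)>1$.

{\bf 2.} The results have different accuracies. Section III is exact for the leading order Lagrangian, section IV is complete at one loop, and section V keeps the leading logarithm. We have not treated the immediate neighborhood of $r=1$, where the neutral mode becomes massless. Nor have we lifted the degeneracy (b), which decides whether Dashen's phenomenon survives for four equal masses at $\mu^2\ge w$.

{\bf 3.} The first order interval (\ref{tri}) is narrow, but it contains $\theta=\pi$, where the two color determinant is real. This is the value proposed for lattice study in \cite{MZ}. There the effect is large: no uniform equilibrium state has a density between $0$ and $f^2M(1-r^2)$, so matter at a lower mean density separates into liquid and vacuum.

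\appendix

\section{Global Minimum on the Vacuum Manifold}

We first determine which matrices $C$ occur. Under $\Sigma\to U\Sigma U^T$ with $U={\rm diag}(U_1,U_2)$ and $U_i\in U(N_f)$, we have $C\to U_1CU_2^T$. Both $\det C$ and the Pfaffian of $\Sigma$ are multiplied by $\det U$. Choose $U$ so that $C=d$ is diagonal with $0\le d_i\le1$. Unitarity and $A^T=-A$ give
\beq
AA^\dagger=1-d^2,\qquad A^\dagger A=(AA^\dagger)^*=1-d^2,\qquad Ad=dA'^\dagger .
\eeq
By the first two relations $A$ commutes with $d$. On each eigenspace with $d_i<1$ it is antisymmetric and invertible, so that eigenspace has even dimension.

If $d$ is invertible, the third relation gives $A'=A^\dagger$. Replace $A$ by $\tau A$ and $d^2$ by $1-\tau^2(1-d^2)$. As $\tau$ goes from 1 to 0 this joins the matrix to $\Sigma_c$ through antisymmetric matrices of unit determinant, so the two have the same Pfaffian. The original $\Sigma$ also had the Pfaffian of $\Sigma_c$. Hence $\det U=1$, and the original $\det C$ was positive.

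Thus $\det C\ge0$, and the singular values below 1 come in equal pairs. Conversely, every such $C$ occurs: take $A=A'^\dagger$ to be a direct sum of blocks $\sqrt{1-d_i^2}\,i\sigma_2$ and zeros, and act with $SU(N_f)\times SU(N_f)$.

Next we follow Witten's treatment of the vacuum \cite{Witten}. Left and right $SU(N_f)$ rotations of $\hat C$ leave the first term of (\ref{V0}) unchanged. Stationarity of the second term requires
\beq
\hat Cw-w\hat C^\dagger=i\lambda,\qquad w\hat C-\hat C^\dagger w=i\lambda,
\eeq
with the same real $\lambda$, as the traces show. Eliminating $\hat C^\dagger$ gives $[w^2,\hat C]=0$, hence $[w,\hat C]=0$ and $\hat C^\dagger=\hat C-i\lambda w^{-1}$. So $\hat C$ is normal, and a flavor rotation commuting with $w$ brings it to the form ${\rm diag}(d_ie^{-i\phi_i})$. The condition $\det C\ge0$ fixes $\sum\phi_i=\theta$; if some $d_i$ vanishes we choose its phase accordingly.

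Finally, suppose $w_i<w_l$ but $d_i>d_l$. At fixed $\alpha=\phi_i+\phi_l$, the largest contribution of these two flavors to ${\rm Re}\,\tr w\hat C$ is $|w_id_i+e^{i\alpha}w_ld_l|$. Exchanging $d_i$ and $d_l$ increases its square by $(w_l^2-w_i^2)(d_i^2-d_l^2)>0$. At a minimum the $d_i$ are therefore ordered like the masses. Together with the pairing, this proves (\ref{diag}).

\section{Uniqueness of the Minimum}

The cases $\theta=0$ and $k=1$ are trivial. Let $0<\theta\le\pi$ and $c_j=\cos\theta_j$. Every configuration in (\ref{F}) obeys
\beq\label{rel}
\sum_j\arccos c_j\ge\theta .
\eeq
Since the $E_j$ are strictly decreasing, any minimum over the set (\ref{rel}) saturates the inequality. The two minimization problems thus have the same solutions, and we may take $\theta_j\ge0$ with $\sum\theta_j=\theta$.

Let $c$ and $c'$ be two minima. For $j=0,\dots,k$ let $v_j$ be the unit vector in the plane at angle $\theta_1+\dots+\theta_j$, and define $v'_j$ likewise. The unit vectors $V_j=(v_j,v_j')/\sqrt2$ in ${\mathbb R}^4$ satisfy
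\beq
V_{j-1}\cdot V_j=\bar c_j\equiv\tfrac12(c_j+c'_j),\qquad V_0\cdot V_k=\cos\theta .
\eeq
By the triangle inequality on $S^3$, $\bar c$ obeys (\ref{rel}). By convexity of the $E_j$ it is again a minimum, so it saturates (\ref{rel}). All the $V_j$ then lie on one great circle.

On the plane of this circle consider the symmetric bilinear form with values ${\cal B}(V_i,V_j)=v_i\cdot v_j-v_i'\cdot v_j'$. It satisfies
\beq
{\cal B}(V_j,V_j)={\cal B}(V_0,V_k)=0,\qquad {\cal B}(V_{j-1},V_j)=c_j-c'_j .
\eeq
If $\theta<\pi$, the vectors $V_0,V_k$ are a basis, so ${\cal B}=0$ and $c=c'$.

If $\theta=\pi$, the same follows whenever the $V_j$ define three distinct lines, since a nonzero quadratic form on a plane vanishes on at most two. Otherwise at most two of the angles of $\bar c$ are nonzero. For $k\ge3$ one of them then vanishes, and the equality of all $\gamma_j\sin\theta_j$ forces $\bar c_j=\pm1$ for every $j$. This again gives $c=c'$.

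There remains $k=2$, $\theta=\pi$, where we minimize the convex function $E_1(c)+E_2(-c)$. It is constant on an interval only if both terms are linear there, with $\gamma_1=\gamma_2$. For $N_f=3$ this means $w_1w_2=2\mu^2w_3$. For $N_f=4$ it means $w_1w_2=w_3w_4$, so all masses are equal, and then $S_1^2+S_2^2$ and $n_B$ do not depend on $c$.

\section{Loop Integrals}

Put $t=P^2/M^2$ and $z=P_0/|P|$. Then $\int_P(\dots)=\kappa\int_0^\infty t\,dt\,\langle\dots\rangle$, where the average over directions has $\langle z^4\rangle=\frac18$. From (\ref{G}), ${\cal G}_0=4z^2/(t+4z^2)$ and
\beq\label{Hinv}
\frac1H=\frac1{\cal G}-y=x^2+t\Big[\frac{1-\zeta}{4z^2}+\zeta\Big],\qquad \zeta=\frac{r^2}{1+t}\in[0,1].
\eeq
Also $K'=\int_PH^3$, and $\int_0^\infty t\,dt\,(x^2+t/\beta)^{-3}=\beta^2/2x^2$ for any $\beta>0$.

For $r=0$ we can take $\beta=4z^2$, which gives $K'=\kappa/(1-y)$. Integrating with $K(0)=\kappa L$ and $W(0)=W'(0)=0$ yields (\ref{W0}).

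For general $r$ the bracket in (\ref{Hinv}) is at least $1/\beta$, with $\beta=\max(1,4z^2)$. Hence
\beq
x^2K'\le\frac\kappa2\langle\beta^2\rangle\le\frac\kappa2\big(1+16\langle z^4\rangle\big)=\frac32\kappa .
\eeq

To obtain $K(0)$ we use $\langle(t+4z^2)^{-1}\rangle=\frac12(\sqrt{1+4/t}-1)$ and its derivative in $t$. With $t=(1-q)^2/q$ these give $\langle{\cal G}_0^2\rangle=2q^2/(1+q)$, and so
\beq
\tfrac12\,t\,|dt|\,\langle{\cal G}_0^2\rangle=\frac{(1-q)^3}{q}\,dq,\qquad
\frac{\cal G}{{\cal G}_0}=1+\frac{r^2q}{N(q)} .
\eeq
Substitution in (\ref{K}) gives $K(0)=\kappa\,[L+J(r)]$, with $J$ as in (\ref{J}).

\end{document}
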